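\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\bar{\varepsilon}}
\newcommand{\Si}{S^{\setminus i}}

\begin{document}
\title{Stable learning at the minimax rate using the bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(h,z)$ be a bounded loss whose expectation is to be minimized over $h$ from an i.i.d.\ sample of size $m$. A rule succeeds if it nearly minimizes the empirical risk and its loss at a sample point changes little when that point is deleted. Shalev-Shwartz, Shamir, Srebro and Sridharan proved a converse. Their converse loses a power in the rate, and it leaves open whether a deterministic rule can be made stable at every position of the sample. This paper treats both questions. If any rule has excess risk at most $\ep(k)$ at sample size $k$, then its bagged version has excess empirical risk and average leave-one-out instability of order $m^{-1}\sum_{k<m}\ep(k)$, on every sample. Thus stability of randomized rules certifies each minimax rate $m^{-a}$, $0<a<1$, up to a constant. A second construction, with a slower rate, gives every learnable problem a deterministic symmetric rule that is stable at every position. Neither result assumes uniform convergence.
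\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Let $S=(z_1,\ldots,z_m)$ be an i.i.d.\ sample from an unknown law $D$. The task is to choose $h$ from a set $H$ so that the risk $F(h)=\int f(h,z)\,dD(z)$ is close to its infimum $F^*$. This is Vapnik's general setting of learning. If $H$ is small, the empirical risks converge uniformly and any empirical minimizer will do. In stochastic convex optimization on a Hilbert ball, by contrast, uniform convergence and empirical minimization can both fail, and yet a regularized rule learns at rate $m^{-1/2}$ \cite{ssss10}.

Stability covers both cases. Let $A$ be a learning rule, let $\Si$ be the sample with $z_i$ deleted, and put
\[
\Delta_i=f(A(\Si),z_i)-f(A(S),z_i).
\]
Since $z_i$ is independent of $\Si$, the first term is an unbiased estimate of the expected risk at sample size $m-1$. So a rule learns if it nearly minimizes the empirical risk and the $\Delta_i$ are small.

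Shalev-Shwartz, Shamir, Srebro and Sridharan \cite{ssss09,ssss10} proved that, conversely, every learnable problem has a stable asymptotic empirical risk minimizer. Their work leaves two questions.

The first concerns rates. Suppose that some rule has excess risk $\ep(k)$ at sample size $k$. Their deterministic stable rule has a guarantee of order $\ep(m^{1/4})+m^{-1/2}$. Their randomized construction runs the given rule on $k$ resampled points, and gives a guarantee of order $\ep(k)+k/m$. For $\ep(k)=k^{-1/2}$ these are $m^{-1/8}$ and, with the best $k$, $m^{-1/3}$. Does stability explain the actual rate of learning, or only the fact of learning?

The second concerns the form of stability. Their deterministic rule looks only at the first $\sqrt m$ observations. It is therefore stable on average over $i$, but $\E|\Delta_1|$ need not be small. The requirement $\max_i\E|\Delta_i|\to0$, uniformly in $D$, is the pointwise hypothesis stability of Bousquet and Elisseeff \cite{be02}, called \emph{all-$i$-LOO stability} in \cite{ssss09}. Does every learnable problem have an asymptotic empirical risk minimizer with this property?

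\subsection{The general setting}
Let $Z$ be a standard Borel space, let $H$ be a nonempty measurable space, and let $f:H\times Z\to[0,1]$ be measurable. A \emph{rule} $A$ assigns, measurably, a probability distribution on $H$ to each finite sequence $S$ in $Z$, including the empty one. It is \emph{deterministic} if these distributions are point masses, and \emph{symmetric} if they do not depend on the order of $S$. As in \cite{ssss10}, the loss of a randomized rule is averaged over its internal randomness. We write
\[
\ell_A(S,z):=\E_{h\sim A(S)}f(h,z).
\]
Let $\ep:\{0,1,\ldots\}\to[0,1]$ be nonincreasing. We say that $A$ has \emph{rate} $\ep$ if
\[
\E\,\ell_A((z_1,\ldots,z_k),z_{k+1})\le F^*+\ep(k)
\]
for every $k\ge0$ and every law $D$ of the i.i.d.\ points. The problem is \emph{learnable} if some deterministic rule has a rate that tends to zero. Define
\[
\bep(m):=\frac1m\sum_{k=0}^{m-1}\ep(k).
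\]
For a sequence $S=(z_1,\ldots,z_m)$, let $\varphi(S):=\inf_h\sum_i f(h,z_i)$, and let
\begin{align*}
\Delta_i^A(S)&:=\ell_A(\Si,z_i)-\ell_A(S,z_i),\\
\alpha_A(S)&:=\frac1m\biggl(\sum_{i=1}^m\ell_A(S,z_i)-\varphi(S)\biggr),
\qquad
\beta_A(S):=\frac1m\sum_{i=1}^m|\Delta_i^A(S)|.
\end{align*}
Thus $\alpha_A$ is the excess empirical risk and $\beta_A$ is the leave-one-out instability. For every $h$,
\begin{equation}\label{loo}
\frac1m\sum_{i=1}^m\ell_A(\Si,z_i)-\alpha_A(S)-\beta_A(S)\le\frac{\varphi(S)}m\le\frac1m\sum_{i=1}^m f(h,z_i).
\end{equation}
Taking expectations gives the usual sufficient condition for learning:
\begin{equation}\label{suff}
\E\,\ell_A((z_1,\ldots,z_{m-1}),z_m)-F^*\le\sup_{S\in Z^m}\bigl(\alpha_A(S)+\beta_A(S)\bigr).
\end{equation}

Our first theorem reverses \eqref{suff}. It uses Breiman's bagging \cite{breiman96}, with Poisson multiplicities as in \cite{oza01}. Given $S=(z_1,\ldots,z_m)$, let $N_1,\ldots,N_m$ be independent Poisson variables with mean $\log2$. Let $S^*$ list each $z_i$ exactly $N_i$ times, in uniformly random order. The \emph{bagged rule} $B$ runs $A$ on $S^*$, so that
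\[
\ell_B(S,z)=\E\,\ell_A(S^*,z).
\]

\begin{thm}\label{mainthm}
Let $A$ be any rule with rate $\ep$. Its bagged rule $B$ is symmetric, and for every $m\ge1$ and every $S\in Z^m$,
\[
\alpha_B(S)\le\tfrac32\,\bep(m),\qquad \beta_B(S)\le24\,\bep(m).
\]
Consequently, for every law $D$, we have $\E|\Delta_i^B(S)|\le24\,\bep(m)$ for each $i$, and the expected excess risk of $B$ at sample size $m-1$ is at most $26\,\bep(m)$.
\end{thm}

The proof is in Appendix \ref{mainproof}. If $\ep(k)\le c(k+1)^{-a}$ with $0<a<1$, then $\bep(m)\le c\,m^{-a}/(1-a)$, so only a constant is lost. For $a=1$ the averaging costs a factor $\log m$.

Each point enters the resample with probability $1/2$. The stability of $B$ therefore does not come from ignoring most of the data. It comes from learnability, in two steps. First, a recursion over halved sample sizes shows that the best fit to a random half of $S$ is not much better than half of the best fit to $S$. Second, the sum $\sum_i|\Delta_i^B(S)|$ can be rewritten, by changing signs, as the advantage of a hypothesis on such a random half.

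The rule $B$ is randomized. The next theorem answers the second question within deterministic rules. Put
\[
\eta(m):=\min_{k\ge0}\Bigl(\ep(k)+\frac{k^2}m\Bigr),\qquad
\omega(m):=2m^{-1/4}\sqrt{\log(m+1)}.
\]

\begin{thm}\label{detthm}
Suppose that a deterministic rule has rate $\ep$. Then there is a deterministic symmetric rule $C$ such that $\alpha_C(S)\le\eta(m)$ for every $S\in Z^m$, and
\[
\E|\Delta_i^C(S)|\le\eta(m-1)+\omega(m-1)+\omega(m)+\frac2{\sqrt m}
\]
for every law $D$, every $m\ge2$ and every $i\le m$. In particular, a problem is learnable if and only if it has a deterministic, symmetric, all-$i$-LOO stable asymptotic empirical risk minimizer.
\end{thm}

This is proved in Appendix \ref{detproof}. Its rate is slower than that of Theorem \ref{mainthm}. We obtain the full rate with a deterministic rule when the loss is convex, but we do not know whether this is possible in general.

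Section \ref{minimaxsec} describes the minimax rate by a quantity that involves no sampling distribution. Section \ref{estsec} shows that the minimal empirical risk estimates $F^*$ at the rate of learning. Section \ref{convsec} treats convex problems, and Section \ref{litsec} discusses earlier work. Appendix \ref{limits} shows that the average over $i$ in Theorem \ref{mainthm} cannot be replaced by a maximum.

\section{Applications}
\subsection{Minimax rates}\label{minimaxsec}
Let $\ep_*(k)$ be the minimax expected excess risk at sample size $k$, over all randomized rules and all laws. It is nonincreasing, since a rule may discard observations. The best bound that the stability argument \eqref{suff} can give is
\[
\kappa(m):=\inf_A\,\sup_{S\in Z^m}\bigl(\alpha_A(S)+\beta_A(S)\bigr).
\]

\begin{cor}
For every problem and every $m\ge1$,
\[
\ep_*(m-1)\le\kappa(m)\le\frac{26}m\sum_{k=0}^{m-1}\ep_*(k).
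\]
In particular, if $\ep_*(m)$ is of order $m^{-a}$ with $0<a<1$, then so is $\kappa(m)$.
\end{cor}
\begin{proof}
The first inequality is \eqref{suff}. For $\delta>0$, choosing a nearly minimax rule at each sample size gives a rule with rate $\min\{1,\ep_*+\delta\}$. Apply Theorem \ref{mainthm} and let $\delta\to0$.
\end{proof}

\subsection{Estimating the optimal risk}\label{estsec}
An empirical minimizer may be a poor hypothesis even in a learnable problem. The key lemma of \cite{ssss09,ssss10} says that its empirical risk nevertheless converges to $F^*$. The error bound given there is of order
\[
\min_k\Bigl(\ep(k)+\frac{k^2}m\Bigr)+\frac1{\sqrt m},
\]
which is $m^{-1/5}$ when $\ep(k)=k^{-1/2}$. Theorem \ref{mainthm} improves this to $m^{-1/2}$.

\begin{cor}
Suppose that some rule has rate $\ep$, and that $\varphi$ is measurable. Then for every law $D$,
\[
0\le F^*-\frac{\E\,\varphi(S)}m\le26\,\bep(m),
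\qquad
\E\biggl|\frac{\varphi(S)}m-F^*\biggr|\le26\,\bep(m)+\frac1{2\sqrt m}.
\]
\end{cor}
\begin{proof}
Apply \eqref{loo} to the bagged rule. By independence, $\E\,\ell_B(\Si,z_i)\ge F^*$, and this gives the first claim. Changing one observation changes $\varphi(S)$ by at most $1$. The bounded differences form of the Efron--Stein inequality \cite[Section 3.2]{blm13} therefore gives $\mathrm{Var}(\varphi(S))\le m/4$, and the second claim follows.
\end{proof}

The first claim can also be read as a lower bound. If the expected minimal empirical risk at sample size $m$ lies $u$ below $F^*$ for a single law, then every rule has $\bep(m)\ge u/26$.

\subsection{Convex problems}\label{convsec}
Suppose that $H$ is a closed bounded convex subset of a separable Banach space, and that $f(\cdot,z)$ is convex and continuous for every $z$. Let $A$ be deterministic. The bootstrap outputs can then be averaged:
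\[
\bar A(S):=\E\,A(S^*).
\]
For fixed $S$ this is a countable convex combination of points of $H$, so it belongs to $H$.

\begin{cor}
In this setting, if $A$ has rate $\ep$, then $\bar A$ is deterministic and symmetric. It satisfies $\alpha_{\bar A}(S)\le\frac32\bep(m)$ for every $S\in Z^m$, and
\[
\E|\Delta_i^{\bar A}(S)|\le52\,\bep(m)
\]
for every law $D$ and every $i$.
\end{cor}
\begin{proof}
Let $d(S,z):=\ell_B(S,z)-\ell_{\bar A}(S,z)$, which is nonnegative by Jensen's inequality. Then $0\le\alpha_{\bar A}(S)\le\alpha_B(S)$, and
\[
\frac1m\sum_{i=1}^m d(S,z_i)=\alpha_B(S)-\alpha_{\bar A}(S)\le\tfrac32\,\bep(m).
\]
By symmetry, $\E\,d(S,z_i)\le\frac32\bep(m)$ for each $i$. The risk of $\bar A(\Si)$ is at least $F^*$, so the risk bound in Theorem \ref{mainthm} gives $\E\,d(\Si,z_i)\le26\,\bep(m)$. Finally,
\[
|\Delta_i^{\bar A}(S)|\le|\Delta_i^B(S)|+d(S,z_i)+d(\Si,z_i).
\]
Taking expectations proves the claim.
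\end{proof}

\subsection{Literature review}\label{litsec}
The use of stability to control leave-one-out estimates goes back to Rogers and Wagner \cite{rw78} and Devroye and Wagner \cite{dw79}. Bousquet and Elisseeff \cite{be02} developed it into a general method for proving generalization bounds. Mukherjee, Niyogi, Poggio and Rifkin \cite{mnpr06} proved that leave-one-out stability is necessary for the consistency of empirical risk minimization. They use the fact that $\Delta_i\ge0$ for an exact empirical minimizer, and we borrow this observation for Theorem \ref{detthm}. Their result does not cover problems in which empirical minimization fails.

The closest work is \cite{ssss09,ssss10}. The idea of running a learner on the empirical distribution, which gives Lemma \ref{fitlmm} below, comes from there. The term $k^2/m$ in their estimate of the optimal risk is the probability of a repeated point in the resample. Our recursion allows repeated points, and this is what permits resamples of size proportional to $m$. The use of a good subsample as a compression set in the general setting is due to David, Moran and Yehudayoff \cite{dmy16}, following Littlestone and Warmuth \cite{lw86}. Theorem \ref{detthm} adds a length penalty that does not depend on $m$, so that the sign argument of \cite{mnpr06} applies.

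Stability of bagging was studied by Elisseeff, Evgeniou and Pontil \cite{eep05}. Soloff, Barber and Willett \cite{sbw24} showed that bagging stabilizes any bounded algorithm at a fixed test point, on average over the deleted index. Like them, we express the effect of a deletion as a covariance with an inclusion indicator. Here, however, the test point is the deleted point, so it changes with the index. No assumption-free statement is then possible; see Appendix \ref{limits}. The quantity bounded in Lemma \ref{halflmm} is an offset Rademacher complexity, in the spirit of \cite{lrs15}.

\appendix
\section{Appendix}
\subsection{Proof of Theorem \ref{mainthm}}\label{mainproof}
We prepare four lemmas. For a finite nonnegative measure $\mu$ on $Z$ with finite support, let $|\mu|$ be its total mass and let
\[
\varphi(\mu):=\inf_h\int f(h,z)\,d\mu(z).
\]
This agrees with the earlier notation if a sequence is identified with its counting measure. The function $\varphi$ is concave and positively homogeneous, and $0\le\varphi(\mu)\le|\mu|$. Every function $g=\ell_A(S',\cdot)$ is a mixture of the functions $f(h,\cdot)$, so
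\begin{equation}\label{mix}
\int g\,d\mu\ge\varphi(\mu)\qquad\text{for all }\mu.
\end{equation}
Let $K_n$ be Poisson with mean $n\log2$, and let $M_t$ be Poisson with mean $t$. Define
\[
a(n):=n\,\E\,\ep(K_n),\qquad b(t):=\E\,a(M_t),\qquad \Gamma(m):=m\,\bep(m).
\]

\begin{lmm}\label{fitlmm}
For every $n\ge0$ and every $S\in Z^n$,
\[
\sum_{i=1}^n\ell_B(S,z_i)\le\varphi(S)+a(n).
\]
\end{lmm}
\begin{proof}
Assume that $n\ge1$. The length of $S^*$ has the law of $K_n$. Given that this length is $k$, the entries of $S^*$ are $k$ independent draws from the empirical distribution of $S$. The optimal risk for that distribution is $\varphi(S)/n$. Apply the rate of $A$ to it, and average over $k$.
\end{proof}

\begin{lmm}\label{sumlmm}
For every $m\ge1$,
\[
a(m)\le\tfrac32\,\Gamma(m),\qquad \sum_{j\ge1}b(2^{-j}m)\le11\,\Gamma(m).
\]
\end{lmm}
\begin{proof}
Let $c_r:=\ep(r-1)-\ep(r)\ge0$. For all $k\ge0$,
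\[
\ep(k)\le\ep(m-1)+\sum_{r=1}^{m-1}c_r1_{\{k<r\}},
\qquad
\Gamma(m)=m\,\ep(m-1)+\sum_{r=1}^{m-1}rc_r.
\]
Both $a$ and $b$ are linear and monotone in $\ep$. For the constant sequence $1$, both quantities in the lemma equal $m$. It remains to show that, for $\ep(k)=1_{\{k<r\}}$, they are at most $3r/2$ and $11r$.

We have $1_{\{k<r\}}\le e(1-1/r)^k$, with $0^0=1$. The Poisson generating function gives
\[
a(n)\le e\,n\,2^{-n/r}\le\frac r{\log2}\le\frac{3r}2.
\]
Put $\theta:=2^{-1/r}$. By concavity of $1-2^{-x}$ on $[0,1]$, we have $1-\theta\ge1/(2r)$. Hence
\[
b(t)\le e\,\E[M_t\theta^{M_t}]=e\,t\theta\exp(-t(1-\theta))
\le e\,t\exp\Bigl(-\frac t{2r}\Bigr)
\le2e\int_{t/2}^t\exp\Bigl(-\frac x{2r}\Bigr)dx.
\]
For $t=2^{-j}m$ the intervals of integration do not overlap. The sum is therefore at most $4er\le11r$.
\end{proof}

Let $\Pi_\mu$ be a Poisson sample with intensity $\mu$. That is, it consists of $M_{|\mu|}$ independent draws from $\mu/|\mu|$. Define
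\[
G(\mu):=\varphi(\mu)-\E\,\varphi(\Pi_\mu).
\]
This is the expected gain from fitting the sample instead of its intensity.

\begin{lmm}\label{reclmm}
For every nonzero $\mu$ with finite support,
\[
G(\mu)\le G(\mu/2)+b(|\mu|).
\]
Consequently, $G(\mu)\le\sum_{j\ge0}b(2^{-j}|\mu|)$.
\end{lmm}
\begin{proof}
Draw $\Pi=\Pi_\mu$, form its resample $\Pi^*$, and let $g:=\ell_A(\Pi^*,\cdot)$. Lemma \ref{fitlmm}, applied conditionally on $\Pi$, gives
\begin{equation}\label{upper}
\E\int g\,d\Pi\le\varphi(\mu)-G(\mu)+b(|\mu|).
\end{equation}
Let $\Pi_0$ consist of the points that receive multiplicity zero, and let $\Pi_1$ consist of the others. Each point receives multiplicity zero with probability $1/2$. By Poisson thinning, $\Pi_0$ and $\Pi_1$ are Poisson samples with intensity $\mu/2$. Moreover, $\Pi_0$ is independent of $\Pi_1$ together with the multiplicities of its points. Hence $\Pi_0$ is independent of $g$, and \eqref{mix} gives
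\[
\E\int g\,d\Pi_0=\E\int g\,d(\mu/2)\ge\varphi(\mu/2).
\]
The function $g$ does depend on $\Pi_1$, but \eqref{mix} holds for every realization. Thus
\[
\E\int g\,d\Pi_1\ge\E\,\varphi(\Pi_1)=\varphi(\mu/2)-G(\mu/2).
\]
Adding these two bounds gives $\E\int g\,d\Pi\ge\varphi(\mu)-G(\mu/2)$. Comparison with \eqref{upper} proves the recursion. The second claim follows by iteration, since $G(2^{-j}\mu)\le2^{-j}|\mu|\to0$.
\end{proof}

\begin{lmm}\label{halflmm}
Let $S\in Z^m$, and let $T$ be uniform on the $2^m$ subsets of $\{1,\ldots,m\}$. Write $S_T:=(z_i)_{i\in T}$. Then
\[
\varphi(S)-2\,\E\,\varphi(S_T)\le22\,\Gamma(m).
\]
\end{lmm}
\begin{proof}
Let $\mu:=\frac12\sum_i\delta_{z_i}$. As a counting measure, $\Pi_\mu$ has the law of $\sum_iP_i\delta_{z_i}$, where the $P_i$ are independent Poisson variables with mean $1/2$.

If $\psi$ is concave on $[0,\infty)$, then $\psi(p)\le\psi(0)+p(\psi(1)-\psi(0))$ for every integer $p\ge0$. So $\E\,\psi(P_i)\le\frac12(\psi(0)+\psi(1))$. Since $\varphi$ is concave, replacing the $P_i$ one at a time by independent fair bits can only increase its expectation. This gives $\E\,\varphi(\Pi_\mu)\le\E\,\varphi(S_T)$, and therefore
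\[
\varphi(S)-2\,\E\,\varphi(S_T)\le2G(\mu).
\]
As $|\mu|=m/2$, Lemmas \ref{reclmm} and \ref{sumlmm} show that $G(\mu)\le11\,\Gamma(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The law of $S^*$ does not depend on the order of $S$, so $B$ is symmetric. The bound on $\alpha_B$ follows from Lemmas \ref{fitlmm} and \ref{sumlmm}.

Fix $S\in Z^m$. All expectations in the next two displays are over the resampling. Let $g:=\ell_A(S^*,\cdot)$ and $\xi_i:=2\cdot1_{\{N_i=0\}}-1$. The $\xi_i$ are independent uniform signs. Given $N_i=0$, the sequence $S^*$ has the law of the resample of $\Si$. Hence
\[
\Delta_i^B(S)=\E[g(z_i)\mid N_i=0]-\E\,g(z_i)=\E[\xi_i\,g(z_i)].
\]
Choose $\sigma_i\in\{-1,1\}$ with $\sigma_i\Delta_i^B(S)=|\Delta_i^B(S)|$. These signs are determined by $S$ and do not depend on the resampling. So the set $T:=\{i:\sigma_i\xi_i=-1\}$ is uniformly distributed. By \eqref{mix} and Lemma \ref{fitlmm},
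\begin{align*}
\sum_{i=1}^m|\Delta_i^B(S)|
=\E\sum_{i=1}^m\sigma_i\xi_i\,g(z_i)
&=\E\biggl[\sum_{i=1}^m g(z_i)-2\sum_{i\in T}g(z_i)\biggr]\\
&\le a(m)+\varphi(S)-2\,\E\,\varphi(S_T).
\end{align*}
By Lemmas \ref{sumlmm} and \ref{halflmm}, this is at most $24\,\Gamma(m)$, which is the bound on $\beta_B$.

For an i.i.d.\ sample, symmetry shows that $\E|\Delta_i^B(S)|$ is the same for all $i$, and so it equals $\E\,\beta_B(S)$. The bound on the excess risk follows from \eqref{suff}.
\end{proof}

\subsection{Proof of Theorem \ref{detthm}}\label{detproof}
Let $A$ be deterministic with rate $\ep$. A \emph{word in $S$} is a finite sequence $u$ of entries of $S$, with repetitions allowed. Write $|u|$ for its length, and define
\[
J_S(u):=\sum_{i=1}^m f(A(u),z_i)+|u|^2.
\]
The empty word has $J_S\le m$. So $J_S$ attains its minimum, and every minimizer has length at most $\sqrt m$. Fix a Borel linear order on $Z$, and order words first by length and then lexicographically. Let $u(S)$ be the first minimizer, and put $C(S):=A(u(S))$. This rule is measurable, deterministic and symmetric.

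\medskip\noindent\textit{Empirical risk.}
Apply the rate of $A$ to the empirical distribution of $S$. For each $k$, some word $u$ of length $k$ then satisfies $\sum_i f(A(u),z_i)\le\varphi(S)+m\ep(k)$. Therefore $J_S(u(S))\le\varphi(S)+m\eta(m)$, and $\alpha_C(S)\le\eta(m)$.

\medskip\noindent\textit{Generalization.}
Now let $S$ be i.i.d. There are at most $(m+1)^{\sqrt m}$ sequences of indices of length at most $\sqrt m$. Fix one, and let $h$ be the output of $A$ on the corresponding word. In the sum
\[
\sum_{j=1}^m\bigl(F(h)-f(h,z_j)\bigr),
\]
the indices that occur in the sequence contribute at most $\sqrt m$. Let $X$ be the sum of the other terms. Conditionally on the word, these terms are independent and centered, and each lies in an interval of length one. Hoeffding's lemma gives $\E\exp(\lambda X)\le\exp(\lambda^2m/8)$. The expected maximum of $Q$ variables with this property is at most $\sqrt{(m/2)\log Q}$ \cite[Section 2.5]{blm13}. Hence
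\begin{equation}\label{gen}
\E\biggl[F(C(S))-\frac1m\sum_{j=1}^m f(C(S),z_j)\biggr]
\le\frac1{\sqrt m}+m^{-1/4}\sqrt{\frac{\log(m+1)}2}\le\omega(m).
\end{equation}
Together with the bound on $\alpha_C$, this gives
\[
\E\,F(C(S))\le F^*+\eta(m)+\omega(m).
\]
Since $F(C(S))\ge F^*$, inequality \eqref{gen} also shows that the expected empirical risk of $C(S)$ is at least $F^*-\omega(m)$. Using the first of these facts at size $m-1$ and the second at size $m$, we obtain
\begin{equation}\label{signed}
\frac1m\sum_{i=1}^m\E\,\Delta_i^C(S)\le\eta(m-1)+\omega(m-1)+\omega(m).
\end{equation}

\medskip\noindent\textit{Signs.}
Let $u:=u(S)$. For all but at most $\sqrt m$ indices $i$, it is also a word in $\Si$. Fix such an $i$ and let $v:=u(\Si)$, which is a word in $S$. Then
\[
J_S(u)\le J_S(v),\qquad J_{\Si}(v)\le J_{\Si}(u).
\]
The penalty is the same at the two sample sizes. Adding the inequalities therefore gives $f(A(u),z_i)\le f(A(v),z_i)$, that is, $\Delta_i^C(S)\ge0$. For the remaining indices, $\Delta_i^C(S)\ge-1$. It follows that
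\[
\sum_{i=1}^m|\Delta_i^C(S)|\le\sum_{i=1}^m\Delta_i^C(S)+2\sqrt m.
\]
By \eqref{signed} and symmetry, this proves the stated bound for each $i$.

If $\ep(k)\to0$, then $\eta(m)\to0$, which gives the forward direction of the last assertion. The reverse direction follows by taking expectations in \eqref{loo}.\qed

\subsection{Two limitations}\label{limits}
First, bagging does not give leave-one-out stability without learnability. Let $H$ be the family of finite subsets of $Z=\{0,1,\ldots\}$, let $f(h,z)=1_{\{z\notin h\}}$, and let $A$ return the set of observed points. If the entries of $S$ are distinct, then $\ell_B(S,z_i)=1/2$ and $\ell_B(\Si,z_i)=1$. So $\beta_B(S)=1/2$ at every sample size.

Second, Theorem \ref{mainthm} becomes false if $\beta_B(S)$ is replaced by $\max_i|\Delta_i^B(S)|$, even if bagging is replaced by any other construction. Take $Z=H=\{0,1,\ldots\}$ and $f(h,z)=1_{\{z>h\}}$. The sample maximum has rate $\ep(k)=1/(k+1)$, so $\bep(m)\le(1+\log m)/m$.

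Suppose that a randomized rule $R$ satisfies $|\Delta_i^R(S)|\le\gamma$ for every $i$ and every sample whose size lies in $(m/2,m]$, where $\gamma>0$. Let
\[
j:=\bigl\lfloor\min\{m/2,\,1/(2\gamma)\}\bigr\rfloor,
\]
and let $S_0$ consist of $m-j$ zeros. Choose $z$ so large that $\ell_R(S_0,z)\ge3/4$. Append $j$ copies of $z$, one at a time, to obtain $S$. Each copy lowers the loss at $z$ by at most $\gamma$, so $\ell_R(S,z)\ge1/4$. Since $\varphi(S)=0$, we get $\alpha_R(S)\ge j/(4m)$. Thus $\gamma+\alpha_R(S)$ is at least a constant times $m^{-1/2}$, which is much larger than $\bep(m)$.

\end{document}
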